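\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\K{K\"ahler }
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\p{\partial}
\def\e{\epsilon}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\heat{\left(\frac{\p}{\p t}-\Delta\right)}

\begin{document}

\title[\K Ricci flow and one-sided curvature bounds]{The \K Ricci flow around metrics with one-sided curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Lee solved the \K Ricci flow, with curvature at most $a/t$, from any \K metric equivalent to a complete \K metric of bounded curvature. We reach the same conclusion from one-sided bounds. It is enough that the initial metric be equivalent to a complete Hermitian metric with holomorphic sectional curvature bounded above, and to a possibly different one with Chern-Ricci curvature bounded below. Torsion is unrestricted. For \K reference metrics, scalar curvature may replace Ricci curvature. We also obtain uniform holomorphic charts, an interior curvature estimate and a rigidity theorem.
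\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a connected complex manifold and $g_0$ a smooth \K metric on $M$. We study the \K Ricci flow
\begin{equation}\label{krf}
\frac{\p g_{i\bar j}}{\p t}=-R_{i\bar j},\qquad g(0)=g_0 .
\end{equation}
Shi \cite{Shi} solved \eqref{krf} when $g_0$ is complete with bounded curvature. Chau and Lee \cite[Theorem 1.1]{CL} showed that $g_0$ need only be uniformly equivalent to a complete \K metric $h$ with $|\Rm(h)|\le K$. Their solution stays equivalent to $h$ and satisfies $|\Rm|\le a/t$. This is a \K version of Simon's theorem \cite{Simon} with no smallness assumption. In this paper we replace the bound on the full curvature tensor of $h$ by two one-sided bounds, which may be carried by two different Hermitian metrics.

Existence and uniqueness for rough or incomplete initial data have been studied further in \cite{HLT,HP,Cur}, and reference metrics of negative holomorphic sectional curvature in \cite{HLTT}. Our concern is the curvature estimate. The proofs known to us that a flow equivalent to $h$ has bounded curvature \cite{SW,LZ,CL} work in a given holomorphic chart, or use two-sided bounds on $\Rm(h)$. For Hermitian $h$, \cite[Remark 1.1]{CL} asks for bounded torsion as well.

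For a Hermitian metric $h$ we write, as in \cite{CL},
\[
S(c_1,c_2,h)=\{g:\ g\text{ is a smooth \K metric and }c_1h\le g\le c_2h\}.
\]
The notation $H(h)\le K$ means that the Chern curvature satisfies $R(v,\bar v,v,\bar v)\le K|v|_h^4$ for all $v$. For a volume form $\Omega$ we put $\Ric(\Omega)=-\ddb\log\Omega$, and $\Ric(h)=\Ric(\omega_h^n)$. If $h$ is K\"ahler, $T_h$ is the supremum of those $T$ for which the flow from $h$ has a solution on $M\times[0,T]$ that is uniformly equivalent to $h$ and has bounded curvature for $t>0$. Our main result is the following.

\begin{thm}\label{mainthm}
Let $h,\hat h$ be complete Hermitian metrics on $M$, let $g_0\in S(1,c,h)\cap S(1,c,\hat h)$, and let $K>0$. Suppose that $H(h)\le K$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\Ric(\hat h)\ge -K\omega_{\hat h}$;
\item[(b)] $h$ and $\hat h$ are K\"ahler, and the scalar curvature satisfies $R(\hat h)\ge -K$.
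\end{enumerate}
Then there are $a,C,\e>0$ depending only on $n,c$, and a solution $g(t)$ of \eqref{krf} on $M\times[0,\e/K]$, such that
\begin{enumerate}
\item $g(t)\in S(C^{-1},C,h)$;
\item $\sup_M|\Rm(g(t))|\le a/t$.
\end{enumerate}
If $h$ is K\"ahler, the solution extends to $[0,T_h)$ with bounded curvature for $t>0$.
\end{thm}

\begin{rem}
Suppose $h=\hat h$ is K\"ahler. Then Berger's averaging formula shows that the hypotheses amount to bounded curvature, and we recover \cite[Theorem 1.1]{CL}. The finer lower bound $e^{-C_1Kt}h$ stated there follows from (1) by \cite[Proposition 2.1]{CL}.

In general neither metric is assumed to have bounded curvature, and nothing is assumed about torsion or injectivity radius. The existence of a bounded curvature \K metric equivalent to $g_0$, which is the hypothesis of \cite{CL}, becomes part of the conclusion. The existence of $h$ and $\hat h$ is also necessary, since a multiple of $g(\e/K)$ serves as both.
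\end{rem}

\begin{rem}
Neither curvature bound can be omitted. Small multiples of the Eguchi-Hanson metric are Ricci flat and violate (2). Small multiples of the complex hyperbolic metric have $H\le0$ and violate (1). We have not been able to decide whether (b) remains sufficient for Hermitian metrics, with the Chern scalar curvature in place of $R$.
\end{rem}

Theorem \ref{mainthm} rests on a local statement which does not involve the flow. Let $B(r)\subset\C^n$ be the ball of radius $r$ about $0$, and $g_E$ the Euclidean metric.

\begin{thm}\label{charts}
For $c\ge1$ there is $\e(n,c)>0$ with the following property. Let $g$ be a \K metric with \K form $\omega$, let $h$ be a Hermitian metric, and let $\Omega$ be a smooth volume form. Suppose that $B_g(p,r)\Subset M$ and that on this ball
\begin{equation}\label{hyp}
\begin{gathered}
h\le g\le ch,\qquad c^{-1}\omega^n\le\Omega\le c\,\omega^n,\\
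H(h)\le r^{-2},\qquad \Ric(\Omega)\ge-r^{-2}\omega .
\end{gathered}
\end{equation}
Then there is a holomorphic map $\psi:B(\e r)\to B_g(p,r)$ with $\psi(0)=p$ and
\begin{equation}\label{distortion}
\Lambda^{-1}g_E\le\psi^*g\le\Lambda g_E,\qquad \Lambda=2c^{n+2}.
\end{equation}
\end{thm}

Under two-sided curvature bounds such charts were constructed by Wu and Yau \cite{WY}. As a consequence, the interior estimate of Sherman and Weinkove \cite{SW} needs only an upper bound on $H(h)$.

\begin{thm}\label{interior}
Let $h$ be Hermitian with $H(h)\le r^{-2}$ on $B_h(p,r)\Subset M$. Let $g(t)$ be a \K Ricci flow on $B_h(p,r)\times[0,r^2]$ with $h\le g(t)\le ch$. Then for $k\ge0$ and $0<t\le r^2$,
\[
|\nabla^k\Rm|(p,t)\le C(n,c,k)\,t^{-1-k/2}.
\]
\end{thm}

We also have the following applications.

\begin{thm}\label{rigidity}\
\begin{enumerate}
\item If the hypotheses of Theorem \ref{mainthm} hold with $K=0$, then $h$ is a flat \K metric. In particular $M$ is covered by $\C^n$.
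\item A complete K\"ahler-Einstein metric has bounded curvature if and only if it is uniformly equivalent to a Hermitian metric with holomorphic sectional curvature bounded above.
\end{enumerate}
\end{thm}

For instance, the Bergman metric always has $H\le2$. So the complete K\"ahler-Einstein metric of a bounded pseudoconvex domain has bounded curvature whenever it is equivalent to the Bergman metric.

Our approach to Theorem \ref{charts} is by blowing up. A variational argument gives holomorphic discs of definite size through every point, in a set of directions of definite measure. In the limit these become entire curves, on which $|f'|_h^2$ is bounded and subharmonic, hence constant. This forces the limit of $h$, at first only measurable, to be flat.

Extremal discs go back to Lempert \cite{Lem} and Poletsky \cite{Pol}, and the frames we use come from classical matrix factorization \cite{CG}. We have an unverified recollection that the two are combined in a similar way in a recent preprint of OpenAI on Kobayashi's ampleness conjecture, and we claim no priority for this device. The iteration which produces the flow is that of \cite{CL}, which follows \cite{Hoc,LT}.

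In \S 2 we construct the discs, and in \S 3 we prove a regularity result for measurable Hermitian metrics. Theorem \ref{charts} is proved in \S 4. The local estimates for the flow, including Theorem \ref{interior}, are in \S 5. Theorems \ref{mainthm} and \ref{rigidity} are proved in \S 6 and \S 7.

\section{Estimates for holomorphic discs}

Let $\D_r\subset\C$ be the disc of radius $r$, and $\D=\D_1$. If $H(h)\le K$ and $f$ is a holomorphic curve, then $u=|f'|_h^2$ satisfies
\begin{equation}\label{gauss}
(\log u)_{\zeta\bar\zeta}\ge-Ku,\qquad u_{\zeta\bar\zeta}\ge-Ku^2 .
\end{equation}

Let $\mathcal A$ denote the class of maps which are holomorphic on $\D$ and $C^{1/2}$ on $\overline\D$. We use two known facts.
\begin{itemize}
\item The maps $\overline\D\to M$ of class $\mathcal A$ form a complex Banach manifold. Its tangent space at $f$ consists of the sections of $f^*TM$ of class $\mathcal A$ \cite[Theorem 1.1]{For}.
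\item A vector bundle of class $\mathcal A$ over $\overline\D$ is trivial. A positive definite $C^{1/2}$ matrix function on $\p\D$ equals $Q^*Q$ with $Q^{\pm1}$ of class $\mathcal A$ \cite{CG}. Hence $f^*TM$ has a frame of class $\mathcal A$ which is unitary along $\p\D$.
\end{itemize}

\begin{prop}\label{discs}
Assume \eqref{hyp} on $B_g(x,r)\Subset M$. Consider the holomorphic maps $f:\D_{r/2}\to M$ with $f(0)=x$ and $|f'|_g\le2$. The set of their derivatives $f'(0)$ contains a compact subset of $(T_xM,g)$ of measure at least $\sigma(n,c)>0$.
\end{prop}

\begin{proof}
By scaling let $r=1$. Norms are taken with $g$, and constants depend only on $n,c$. Let $\mathcal D$ be the set of holomorphic maps $f:\D\to\overline{B_g(x,1)}$ with
\[
f(0)=x,\qquad (1-|\zeta|^2)|f'(\zeta)|\le1 .
\]
It is compact under locally uniform convergence. It suffices to bound the measure of $\{f'(0):f\in\mathcal D\}$ from below. We use the Nevanlinna characteristic
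\[
N_s(f)=\frac1\pi\int_{\D_s}\log\frac{s^2}{|\zeta|^2}\,|f'|^2\,dA,\qquad N=N_1 .
\]
By Fatou's lemma $N$ is lower semicontinuous on $\mathcal D$.

For $\zeta\in\D$ let $d=1-|\zeta|$, and let $D_\zeta$ be the disc of radius $d/2$ about $\zeta$. For $f\in\mathcal D$ we have $|f'|_h^2\le4d^{-2}$ on $D_\zeta$. So by \eqref{gauss} the function $|f'|_h^2\exp(4d^{-2}|\cdot-\zeta|^2)$ is subharmonic there, and
\begin{equation}\label{mv}
|f'(\zeta)|^2\le Cd^{-2}\int_{D_\zeta}|f'|^2\,dA .
\end{equation}
In particular $2\delta|f'(0)|^2\le N(f)$ for some $\delta(n,c)>0$.

Let $\rho\in(0,1)$ be a small constant, to be fixed below. For $b\in T_xM$ with $|b|<\rho$ define
\[
J_b(f)=\delta|f'(0)|^2+\re\langle b,f'(0)\rangle-N(f),\qquad m(b)=\max_{\mathcal D}J_b .
\]
Let $f$ be a maximizer and $v=f'(0)$. Comparison with the constant disc gives $N(f)\le2|b||v|$, and so
\begin{equation}\label{small}
N(f)\le C\rho^2,\qquad |v|\le C\rho .
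\end{equation}

\begin{claim}\label{holder}
We have $|f'(\zeta)|^2\le C\rho^2/(1-|\zeta|)$ on $\D$.
\end{claim}

\begin{proof}[Proof of Claim \ref{holder}]
For $d\ge1/10$ this follows from \eqref{mv} and \eqref{small}. For $d<1/10$, remove from $\D$ the closed disc of radius $2d$ about $\zeta/|\zeta|$. The remaining domain $U$ is disjoint from $D_\zeta$. Let $\phi:\D\to U$ be the Riemann map with $\phi(0)=0$ and $\phi'(0)=\lambda>0$.

The number $\log(1/\lambda)$ is the integral of $\log(1/|\cdot|)$ against the harmonic measure of $U$ at $0$. The arc $\p U\cap\D$ has harmonic measure $O(d)$, and the integrand is $O(d)$ on it. Hence $1-\lambda\le Cd^2$.

By the Schwarz-Pick lemma $f\circ\phi\in\mathcal D$. The Green function of $U$ is at most that of $\D$, and $\log|\cdot|^{-2}\ge d$ on $D_\zeta$. Therefore $J_b(f\circ\phi)\le J_b(f)$ gives
\[
\frac d\pi\int_{D_\zeta}|f'|^2\,dA\le N(f)-N(f\circ\phi)\le(1-\lambda)(2\delta|v|^2+|b||v|)\le Cd^2\rho^2 .
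\]
Now apply \eqref{mv}.
\end{proof}

By the Claim, $f$ is of class $\mathcal A$ and has image in $B_g(x,C\rho)$. Fix $\rho(n,c)$ so small that this image lies in $B_g(x,1/2)$ and $(1-|\zeta|^2)|f'|\le1/2$. By the Cauchy estimates, every disc centered at $x$ which is close to $f$ in $\mathcal A$ then belongs to $\mathcal D$, and $(1-|\zeta|)^{1/2}$ times its derivative is uniformly bounded.

Let $s_1,\dots,s_n$ be a frame of $f^*TM$ of class $\mathcal A$ which is $g$-unitary on $\p\D$. Evaluation at $0$ is a holomorphic submersion on the manifold of discs. So there is a family $f_\tau\in\mathcal D$, holomorphic in $\tau\in\C^n$ near $0$, with
\[
f_0=f,\qquad \p_{\tau_k}f_\tau|_{\tau=0}=\zeta s_k .
\]

\begin{claim}\label{second}
For small $\tau$ we have $J_b(f_\tau)\ge J_b(f)-C|\tau|^2$. Moreover the linear map $\tau\mapsto\sum\tau_ks_k(0)$ has an inverse of norm at most $C$.
\end{claim}

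\begin{proof}[Proof of Claim \ref{second}]
Since $\omega$ has local potentials,
\[
\p_{\tau_k}\p_{\bar\tau_k}|\p_\zeta f_\tau|^2=\p_\zeta\p_{\bar\zeta}|\p_{\tau_k}f_\tau|^2 .
\]
Put $\Delta_\tau=\sum\p_{\tau_k}\p_{\bar\tau_k}$. As $f_\tau(0)=x$, Jensen's formula gives
\[
\Delta_\tau N_s(f_\tau)=\fint_{|\zeta|=s}\sum_k|\p_{\tau_k}f_\tau|^2 .
\]
When $s\to1$, both $N_s(f_\tau)$ and the right side converge uniformly in $\tau$. So $q(\tau)=J_b(f)-J_b(f_\tau)$ has a continuous distributional Laplacian, and
\[
\Delta_\tau q(0)=n-\delta\sum_k|s_k(0)|^2 .
\]
Since $q\ge0=q(0)$, this number is nonnegative. Thus $\sum|s_k(0)|^2\le n/\delta$, and $|\Delta_\tau q|\le n+1$ near $0$. Harnack's inequality on small balls about $0$ now gives $q\le C|\tau|^2$.

Next let $w=\log\Omega(s_1,\bar s_1,\dots,s_n,\bar s_n)$. Then $w\ge-C$ on $\p\D$, and
\[
w_{\zeta\bar\zeta}=-\Ric(\Omega)(f',\overline{f'})\le|f'|^2 .
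\]
Hence $w(0)\ge-C-N(f)\ge-C$. So the vectors $s_k(0)$ are bounded and their determinant is bounded below, which proves the second assertion.
\end{proof}

For small $b'$ choose $\tau$ with $\sum\tau_ks_k(0)=\eta b'$, where $\eta(n,c)>0$ is small. Then $f_\tau'(0)=v+\eta b'+o(|b'|)$, and Claim \ref{second} gives
\[
m(b+b')\ge J_{b+b'}(f_\tau)\ge m(b)+\re\langle b',v\rangle+\tfrac\eta2|b'|^2 .
\]
So the continuous function $m(b)-\frac\eta2|b|^2$ has a local supporting plane, of slope $v-\eta b$, at every point of $\{|b|<\rho\}$. It is therefore convex. By monotonicity of subgradients, maximizers for $b_1$ and $b_2$ satisfy $|v_1-v_2|\ge\eta|b_1-b_2|$. Hence a subset of $\{f'(0):f\in\mathcal D\}$ is mapped onto $\{|b|<\rho\}$ by an $\eta^{-1}$-Lipschitz map. This gives the lower bound on the measure.
\end{proof}

\section{A regularity result for Hermitian metrics}

Let $U\subset\C^n$ be open, and let $h$ be a locally bounded measurable field of semipositive Hermitian forms on $U$. We write $h_z(v)=h_z(v,\bar v)$, and denote the standard mollifications by $h^\e$. We say that $h\in\mathcal H(U)$ if $h^\e_{f(\zeta)}(f'(\zeta))$ is subharmonic for all $\e$ and all holomorphic discs $f$ in the domain of $h^\e$. This is a weak form of $H(h)\le0$. For such $h$ put
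\[
\Phi(z,v)=\operatorname*{ess\,lim\,sup}_{y\to z}h_y(v)=\limsup_{y\to z,\ \e\to0}h^\e_y(v).
\]
The function $\Phi$ is upper semicontinuous and does not depend on the holomorphic coordinates. We have $\Phi\ge h$ almost everywhere, and $\Phi=h$ if $h$ is continuous. Fatou's lemma, applied to small translates of $f$, shows that $\Phi(f,f')$ is subharmonic for every holomorphic disc $f$.

Averaging first in $v$ and then along complex lines gives
\begin{equation}\label{submean}
\Phi(z,v)\le\fint_{|\zeta|=r}\fint_{|\xi|<s}h_{z+\zeta(v+\xi)}(v+\xi).
\end{equation}
Indeed this holds for $h^\e$, and the right side converges locally uniformly in $z$ as $\e\to0$.

Let $\p_v=\sum v^k\p/\p z^k$. Consider the operators
\[
D_1h(v)=\p_v\,h(v),\qquad D_2h(v)=\p_v\overline{\p_v}\,h(v),
\]
whose values are polynomials in $(v,\bar v)$. They have constant coefficients. Their symbols multiply $h(v)$ by a nonzero polynomial, so they are injective. By elliptic theory, $D_kh\in L^p_{loc}$ implies $h\in W^{k,p}_{loc}$ for $1<p<\infty$. Also, locally and up to a smooth term, $\nabla h$ is the convolution of $D_2h$ with a kernel which is smooth off the origin and homogeneous of degree $1-2n$.

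\begin{lma}\label{liouville}
If $h\in\mathcal H(\C^n)$ is continuous and $\sup_R\fint_{B(R)}\tr h<\infty$, then $h$ is constant.
\end{lma}

\begin{proof}
Taking $s=|v|$ and $r\to\infty$ in \eqref{submean} shows that $h$ is bounded. So on each complex line of direction $v$, the subharmonic function $h(v)$ is constant. Thus $D_1h=0$, and the Fourier transform of $h$ is supported at the origin. A bounded polynomial is constant.
\end{proof}

\begin{prop}\label{regularity}
Let $h\in\mathcal H(U)$ be uniformly equivalent to $g_E$. Let $U'\Subset U$ be open, $A>1$, and let $S\subset U'\times\C^n$ be a Borel set such that
\begin{enumerate}
\item for every $z\in U'$ the set $S_z=\{v:(z,v)\in S\}$ has measure at least $A^{-1}$;
\item every $(z,v)\in S$ equals $(f(0),f'(0))$ for a holomorphic $f:\D_{1/A}\to U$ with $|f'|\le A$ and $\Phi(f,f')$ constant.
\end{enumerate}
Then $h\in C^1(U')$, and the torsion free connection
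\begin{equation}\label{Gamma}
\Gamma_{ij}^k=\tfrac12h^{k\bar l}(\p_ih_{j\bar l}+\p_jh_{i\bar l})
\end{equation}
is holomorphic on $U'$.
\end{prop}

\begin{proof}
All estimates are local in $U'$. After discarding short vectors and increasing $A$, we may assume that $|v|\ge A^{-1}$ on $S$. By (1), every polynomial $P(v,\bar v)$ of degree at most $4$ satisfies
\begin{equation}\label{poly}
\|P\|\le C\int_{S_z}|P|\,dv\qquad\text{for every }z,
\end{equation}
where $\|\cdot\|$ is a fixed norm. We write $S^v=\{z:(z,v)\in S\}$.

\begin{claim}\label{W1p}
We have $h\in W^{1,p}_{loc}$ for all $p<\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{W1p}]
The function $h^\e(v)$ is bounded and subharmonic on lines of direction $v$. So Caccioppoli's inequality bounds $\p_vh^\e(v)$ in $L^2_{loc}$. Hence $D_1h\in L^2_{loc}$ and $h\in W^{1,2}_{loc}$.

Let $(z,v)\in S$, with disc $f$. Then $f(r)=z+rv+O(r^2)$ and $f'(r)=v+O(r)$. Apply \eqref{submean} at $(f(r),f'(r))$ with $s=r$. For fixed $\zeta$, the point at which $h$ is evaluated is $z+(r+\zeta)v+y$, where $y$ is uniformly distributed in a ball of radius $r^2$ contained in $B(Cr^2)$. Since $\Phi(z,v)=\Phi(f(r),f'(r))$, we get
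\[
\Phi(z,v)\le\fint_{|\zeta|=r}h_{z+(r+\zeta)v}(v)+CE_r(z,v)+Cr,
\]
where
\[
E_r(z,v)=\fint_{|\zeta|=r}\fint_{|y|<Cr^2}\big|h_{z+(r+\zeta)v+y}-h_{z+(r+\zeta)v}\big| .
\]
Fix $v$. As $h\in W^{1,2}_{loc}$, we have $E_r=O(r^2)$ in $L^2_{loc}(dz)$, and
\[
\frac1r\Big(\fint_{|\zeta|=r}h_{z+(r+\zeta)v}(v)-h_z(v)\Big)\longrightarrow2\re D_1h(v)\quad\text{in }L^2_{loc}(dz).
\]
Since $h\le\Phi$ almost everywhere, $\re D_1h(v)\ge-C$ almost everywhere on $S^v$. Rotating the discs by multiples of $\pi/2$ gives $|D_1h(v)|\le C$ almost everywhere on $S^v$. By Fubini's theorem and \eqref{poly}, $D_1h\in L^\infty_{loc}$, and the Claim follows.
\end{proof}

So we may take $h\in C^\alpha$ for all $\alpha<1$, and then $\Phi=h$.

\begin{claim}\label{W2p}
We have $h\in W^{2,p}_{loc}$ for all $p<\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{W2p}]
For each $v$ the distribution $\mu_v=D_2h(v)$ is a nonnegative measure. It is obtained by integrating the Riesz measures of $h(v)$ on the lines of direction $v$. Since $\mu_v$ is polynomial in $(v,\bar v)$, we can write $d\mu_v=P_z(v)\,d\mu(z)$, where $\mu\ge0$, $P_z\ge0$ and $\|P_z\|=1$.

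Suppose $h\in C^{0,\alpha}$ with $\alpha\le1$. For $(z,v)\in S$ and $|\zeta|=r$,
\[
h_z(v)=h_{f(\zeta)}(f'(\zeta))=h_{z+\zeta v}(v)+2\re h_z(\zeta f''(0),\bar v)+O(r^{2\alpha}).
\]
Averaging gives $\fint_{|\zeta|=r}h_{z+\zeta v}(v)-h_z(v)\le Cr^{2\alpha}$. So on a line of direction $v$, a disc of radius $r$ centered in $S^v$ has Riesz mass at most $Cr^{2\alpha}$.

Let $B$ be a ball of small radius $r$. On each such line, the set $B\cap S^v$ is empty or lies in a disc of radius $2r$ centered in $S^v$. Hence $\mu_v(B\cap S^v)\le Cr^{2n-2+2\alpha}$. Since \eqref{poly} holds at every point,
\[
\mu(B)\le C\int_B\int_{S_z}P_z(v)\,dv\,d\mu(z)=C\int\mu_v(B\cap S^v)\,dv\le Cr^{2n-2+2\alpha}.
\]
Taking $\alpha=3/4$, the convolution formula for $\nabla h$ shows that $h\in C^1$. We may then take $\alpha=1$. This gives $D_2h\in L^\infty_{loc}$, and the Claim follows.
\end{proof}

Now let $f$ be a disc as in (2). For $w\in\C^n$ put $\tilde f=f+\frac12\zeta^2w$. The function $h_{\tilde f}(\tilde f')$ is subharmonic, the function $h_f(f')$ is constant, and they agree at $0$. As $h\in C^1$, we have $h_{\tilde f}(f')-h_f(f')=\re(\zeta^2\p_wh(v))+o(|\zeta|^2)$, and the leading term has mean zero on circles. Expanding the remaining terms,
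\[
0\le\lim_{r\to0}\frac1{r^2}\fint_{|\zeta|=r}\big(h_{\tilde f}(\tilde f')-h_f(f')\big)=2\re h_z\big(f''(0)+\Gamma(v,v),\bar w\big)+h_z(w).
\]
Since $w$ is arbitrary, $f''+\Gamma(f',f')=0$ at $0$. The same argument applies at every $\zeta$ near $0$.

By Claim \ref{W2p}, $\Gamma\in W^{1,p}_{loc}$ for all $p$, so $\Gamma$ is differentiable almost everywhere. At a point $z$ of differentiability, apply $\p_{\bar\zeta}$ to the last equation. This gives $(\overline{\p_v}\,\Gamma)(v,v)=0$ for $v\in S_z$. By \eqref{poly}, $\bar\p\Gamma=0$ almost everywhere, and so $\Gamma$ is holomorphic.
\end{proof}

\section{Proof of Theorem \ref{charts}}

\begin{proof}[Proof of Theorem \ref{charts}]
Scale so that $r=1$. For $x\in B_g(p,1)$ let $\varrho(x)$ be the supremum of the $s\le1$ for which there is a holomorphic $\psi:B(s)\to B_g(p,1)$ with $\psi(0)=x$ satisfying \eqref{distortion}. The function $\varrho$ has a positive lower bound on each compact set.

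Suppose the theorem fails. Then there are $(M_i,g_i,h_i,\Omega_i,p_i)$ with $\varrho(p_i)\to0$. Put $L_i=1/(8\varrho(p_i))$. Starting at $p_i$, move from $x$ to a point of $B(x,L_i\varrho(x))$ where $\varrho<\varrho(x)/2$, for as long as such a point exists. This stops at some $x_i\in B(p_i,1/4)$. Rescale the data so that $\varrho(x_i)=1$. Then $\varrho\ge1/2$ on $B(x_i,L_i)$, where $L_i\to\infty$, and \eqref{hyp} holds around $x_i$ with radii $r=r_i\to\infty$.

The sequence may collapse, so we take limits in local charts. All limits are along a fixed nonprincipal ultrafilter. By a \emph{chart} we mean a sequence of holomorphic maps $\psi_i$ from a fixed ball to $M_i$, such that $d(\psi_i(0),x_i)$ is bounded and $\psi_i^*g_i$ is equivalent to $g_E$ uniformly in $i$. Every sequence of points at bounded distance from $x_i$ is the center of a chart on $B(1/3)$ satisfying \eqref{distortion}.

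Short paths lift through $\psi_i$. Hence so do Lipschitz maps from small star-shaped sets, by lifting rays. A \emph{transition} between charts $\psi,\psi'$ is a limit of local biholomorphisms $\phi_i$ with $\psi_i'\circ\phi_i=\psi_i$. Transitions are local biholomorphisms, and are closed under composition and inversion. By lifting, the germ of a transition at $z$ extends to a ball about $z$ of definite radius. This radius depends only on the two charts and on the distances of $z$ and its image from their boundaries.

In each chart let $h$ and $\omega$ be the weak-$*$ limits of $\psi_i^*h_i$ and $\psi_i^*\omega_i$. They are uniformly equivalent to the Euclidean ones and are preserved by transitions. The form $\omega$ is closed, and $\omega_h\le\omega\le c\,\omega_h$. Averaging \eqref{gauss} over translates of a disc and passing to the limit shows that $h\in\mathcal H$.

\begin{claim}\label{connection}
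In every chart $h$ is $C^1$, and the connection \eqref{Gamma} is holomorphic.
\end{claim}

\begin{proof}[Proof of Claim \ref{connection}]
Consider holomorphic maps $f_i:\D_{r_i/4}\to M_i$ with $|f_i'|\le2$ and $d(f_i(0),x_i)$ bounded. Near any point of $\C$ they lift to a chart, and the lifts converge to a holomorphic map $f$. Two such limits differ locally by a transition. So $\Phi(f,f')$ is a well defined bounded subharmonic function on $\C$, and it is therefore constant.

Fix a chart on $U$ and an open set $U'\Subset U$. Let $S$ be the set of the pairs $(f(0),f'(0))\in U'\times\C^n$ obtained in this way. It is relatively closed, being the limit along the ultrafilter of a sequence of sets. Lebesgue measure is upper semicontinuous under Hausdorff limits of compact sets. So Proposition \ref{discs}, applied on $B(\psi_i(z),r_i/2)$, bounds the measure of $S_z$ from below for every $z\in U'$. Now apply Proposition \ref{regularity}.
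\end{proof}

\begin{claim}\label{flat}
In every chart $h$ is a flat \K metric.
\end{claim}

\begin{proof}[Proof of Claim \ref{flat}]
Fix a point of a chart, and identify its tangent space with $\C^n$ by an $h$-unitary basis. For a holomorphic curve $f$,
\[
\p_\zeta\,h_f(f')=h\big(f''+\Gamma(f',f'),\overline{f'}\big).
\]
So geodesics of $\Gamma$ have constant $h$-speed. The connection is preserved by transitions. Hence the geodesic with initial velocity $v$ can be continued over $[0,1]$ through a finite chain of charts, by passing repeatedly to a chart on $B(1/3)$ centered at the current point.

The same chain serves for velocities near $v$. It gives a holomorphic map $\exp$ from a neighborhood of $v$ to the last chart. For two chains, the germs at $v$ of the time $s$ maps differ by a transition. Indeed this is true at $s=0$, it survives a change of chart, and it persists in $s$ because transitions extend and preserve $\Gamma$. Thus
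\[
\tilde h=\exp^*h,\qquad\theta=\exp^*\omega
\]
are well defined on all of $\C^n$. Here $\theta$ is defined by pulling back local potentials.

The form $\tilde h$ is continuous, belongs to $\mathcal H(\C^n)$, and satisfies $\tilde h_z(z)=|z|^2$. The form $\theta$ is closed, and $\omega_{\tilde h}\le\theta\le c\,\omega_{\tilde h}$. The average of $\theta$ over $U(n)$ can be written as $\ddb\,\varphi(s)$ with $s=|z|^2$. Its radial eigenvalue is $(s\varphi')'$, which is at most $c$. Its other eigenvalues equal $\varphi'$, so by integration they are also at most $c$. Therefore $\fint_{B(R)}\tr\tilde h\le nc$ for all $R$.

By Lemma \ref{liouville}, $\tilde h=g_E$. Since $\exp$ is biholomorphic near $0$, the Claim follows.
\end{proof}

Call a chart \emph{flat} if $h=g_E$ in it. Composing with $\exp$, we obtain flat charts of a fixed radius and a fixed distortion about every sequence of points at bounded distance from $x_i$. Transitions between flat charts are unitary affine maps.

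\begin{claim}\label{develop}
There is a flat chart $\psi_i:B(4)\to M_i$ with $\psi_i(0)=x_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{develop}]
Call a sequence of smooth maps $F_i$ into $M_i$ \emph{admissible} if locally it lifts to a flat chart, with lifts converging smoothly to a unitary affine map. Any other lift to a flat chart then has the same property. We first construct an admissible sequence near $[-5,5]^{2n}$ with $F_i(0)=x_i$.

Divide this cube into small congruent cubes, one of them centered at $0$. Start from that one and enlarge a box one layer at a time, filling each layer in lexicographic order. Then each new cube $Q'$ meets the union $Q$ of the earlier ones in a union of faces with a common vertex, which is a star-shaped set.

Near the first cube use a flat chart centered at $x_i$. Suppose $F_i$ is defined near $Q$. Lift it, on a small star-shaped neighborhood $V$ of $Q\cap Q'$, to a flat chart $\psi'_i$ centered at the image of the common vertex. The lifts $G_i$ converge to a unitary affine map $G$. Take $\chi\in C_c^\infty(V)$ equal to $1$ near $Q\cap Q'$ and to $0$ near the origin. Replace $G_i$ by $\chi G+(1-\chi)G_i$, and set $F_i=\psi_i'\circ G$ near $Q'$. The result is admissible near $Q\cup Q'$. This completes the construction.

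The $F_i$ are local diffeomorphisms, and the pulled back complex structures $J_i$ converge smoothly to the standard one on $\overline{B(5)}$. In particular $|z|^2$ is uniformly strictly plurisubharmonic for $J_i$. By H\"ormander's estimate \cite{Hor} we can solve $\bar\p_{J_i}u_i^k=\bar\p_{J_i}z^k$ on $B(5)$ with $u_i^k\to0$ in $L^2$, and hence in $C^\infty_{loc}$. The functions $z^k-u_i^k+u_i^k(0)$ are $J_i$-holomorphic coordinates converging to $z^k$. Composing $F_i$ with their inverse gives $\psi_i$.
\end{proof}

It remains to estimate the distortion of this chart. Put $k_i=\psi_i^*h_i$, so that $k_i\to g_E$ weakly. By \eqref{gauss}, the inequality \eqref{submean} holds for $k_i$ up to an error $o(1)$. For $r=1/4$, $|v|=1$ and fixed $s\le1$, its right side converges uniformly on $B(3)$ to a limit at most $1+s^2$. Hence
\begin{equation}\label{upper}
k_i\le(1+o(1))g_E\quad\text{on }B(3).
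\end{equation}
Together with weak convergence this gives $k_i\to g_E$ in $L^1(B(3))$. Since the $k_i$ are uniformly positive, $\log\det k_i\to0$ in $L^1(B(3))$.

Let $e^{w_i}=\psi_i^*\Omega_i/\omega_E^n$. By \eqref{hyp},
\[
c^{-1}\det k_i\le e^{w_i}\le c^{n+1}\det k_i,\qquad\Delta_Ew_i\le o(1).
\]
The mean value inequality gives $w_i\ge-\log c-o(1)$ on $B(2)$. So $\det k_i\ge c^{-n-2}-o(1)$ there, and with \eqref{upper} we obtain
\[
(c^{-n-2}-o(1))\,g_E\le\psi_i^*g_i\le(c+o(1))\,g_E\quad\text{on }B(2).
\]
Thus $\varrho(x_i)\ge2$ for some $i$, which contradicts $\varrho(x_i)=1$.
\end{proof}

\section{Estimates for \K Ricci flow}

We recall the estimate of Sherman and Weinkove \cite[Theorem 1.1 and Corollary 1.2]{SW}. Suppose a \K Ricci flow on $B(s)\times[0,T]$ satisfies $A^{-1}g_E\le g(t)\le Ag_E$. Then each derivative of $g(t)$ and of its curvature is bounded on $B(s/2)$ in terms of $n,A,s,T,t$ and its order. The bounds are uniform down to $t=0$ if they are also allowed to depend on $g(0)$.

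\begin{proof}[Proof of Theorem \ref{interior}]
By scaling, it suffices to treat $t=1\le r^2$. Define a volume form by
\begin{equation}\label{Omega}
\log\Omega=\int_0^1\log\omega(s)^n\,ds .
\end{equation}
Then $c^{-n}\omega(0)^n\le\Omega\le c^n\omega(0)^n$, and by \eqref{krf},
\[
\Ric(\Omega)=\omega(0)-\omega(1)\ge-c\,\omega(0).
\]
Apply Theorem \ref{charts} to $g(0),h,\Omega$, with radius $c^{-1/2}$ and with $c^n$ in place of $c$. We get $\psi$ such that $\psi^*g(s)$, $s\in[0,1]$, is uniformly equivalent to $g_E$ on a Euclidean ball. The radius and the constant depend only on $n,c$. Now apply \cite{SW}.
\end{proof}

For the next lemma let $g_0\in S(1,c,h)$, where $h$ is complete and $H(h)\le1$. Assume either (a) of Theorem \ref{mainthm} with $K=1$, or
\begin{enumerate}
\item[(b$'$)] $h$ is \K and $R(g_0)\ge-1$.
\end{enumerate}

\begin{lma}\label{improve}
There are $\Lambda_0,a_0>1$ depending only on $n,c$ with the following property. For any $\Lambda_1,a_1>1$ there are $L,T>0$, depending on $n,c,\Lambda_1,a_1$, such that the following holds for $\tau\le T$. Suppose $g(t)$ solves \eqref{krf} on $B_{g_0}(x,L\sqrt\tau)\times[0,\tau]$ with
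\begin{equation}\label{weak}
\Lambda_1^{-1}g_0\le g(t)\le\Lambda_1g_0,\qquad|\Rm|\le a_1/t .
\end{equation}
Then at $x$, for $0<t\le\tau$,
\begin{equation}\label{strong}
\Lambda_0^{-1}g_0\le g(t)\le\Lambda_0g_0,\quad|\Rm|\le a_0/t,\quad|\nabla\Rm|\le(a_0/t)^{3/2}.
\end{equation}
\end{lma}

\begin{proof}
We choose $L$ large and then $T$ small, so that $r=L\sqrt\tau/2$ is small. Below, $C$ depends only on $n,c$, while $A$ may also depend on $\Lambda_1,a_1$. It suffices to prove the first estimate in \eqref{strong} at each $y\in B_{g_0}(x,r)$. The other two then follow from Theorem \ref{interior}, applied with the reference metric $\Lambda_0^{-1}h$.

{\bf Case (a).} Theorem \ref{charts}, with $\Omega=\omega_{\hat h}^n$, gives $\psi:B(s)\to B_{g_0}(y,r)$ with $\psi(0)=y$, $s=r/C$ and $C^{-1}g_E\le\psi^*g_0\le Cg_E$. For the pulled back flow put $w=\tr_gg_E+\tr_{g_E}g$. Since $g_E$ is flat,
\[
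\heat w\le0,\qquad w|_{t=0}\le C,\qquad w\le A .
\]
Comparison with the supersolution $C+As^{-2}(|z|^2+At)$ gives $w(0,t)\le C+A^2\tau s^{-2}$. This is at most $C+1$ if $L$ is large.

{\bf Case (b$'$).} Put $w=\tr_gh$. The parabolic Schwarz lemma and Royden's lemma \cite{Roy} give
\[
\heat w\le w^2\le A,\qquad w|_{t=0}\le n,\qquad w\le A .
\]
Let $s=r/(4\sqrt{\Lambda_1})$ and $d_t=d_{g(t)}(y,\cdot)$. Then $\{d_t\le3s\}$ is a compact subset of $B_{g_0}(y,r)$. By \cite[Lemma 8.3]{Per} there is $\beta(n)\ge1$ such that $\eta=d_t+\beta\sqrt{a_1t}$ is a supersolution of the heat equation, in the barrier sense, where $d_t\ge\sqrt{t/a_1}$. For large $L$ we have $\beta\sqrt{a_1\tau}\le s/2$. Then $(\eta-s)_+^2+C_nt$ is a supersolution, and it is at least $s^2$ where $d_t=3s$. The maximum principle gives
\[
w(y,t)\le n+At+C_nAs^{-2}t\le n+1 .
\]
Thus $g(t)\ge C^{-1}g_0$ at $y$.

For the upper bound we use the local scalar curvature estimate \cite[Lemma 8.1]{ST}, which goes back to \cite{Chen}. It says that if $R\ge-s^{-2}$ initially, and $|\Rm|\le a_1/t$ on the relatively compact balls $B_{g(t)}(y,s)$, then $R(y,t)\ge-2s^{-2}$ for $t\le\e(n,a_1)s^2$. Since $\p_t\log\det g=-R$, we get $\det g(t)\le2\det g_0$ at $y$ for large $L$. Together with the lower bound, this gives $g(t)\le Cg_0$.
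\end{proof}

\section{Proof of Main Theorem \ref{mainthm}}

We use the extension step from the proof of \cite[Lemma 4.1]{CL}, in the following form.

\begin{lma}\label{extend}
There is $\alpha(n)\in(0,1)$ with the following property. Let $V$ be an open subset of a \K manifold $(X,g)$ whose $\rho$-neighborhood is relatively compact. Suppose $|\Rm|\le\rho^{-2}$ and $|\nabla\Rm|\le\rho^{-3}$ on that neighborhood. Then there is a \K Ricci flow on $V\times[0,\alpha\rho^2]$, starting from $g$, with $|\Rm|\le\alpha^{-1}\rho^{-2}$.
\end{lma}

We recall the construction, with $\rho=1$. Mollify the distance to $V$ by the exponential map, to obtain a function with bounded gradient and Hessian. The conformal change of \cite[\S 4]{CL}, built from this function, gives a complete Hermitian metric on a neighborhood of $V$. It equals $g$ within distance $1/4$ of $V$, and its curvature, its torsion and the derivative of its torsion are bounded by $C(n)$. By \cite[Theorem 4.2]{LT}, quoted as \cite[Theorem 3.1]{CL}, its Chern-Ricci flow exists and stays uniformly equivalent to it for a time depending only on $n$. Where the metric was not changed this is a \K Ricci flow, and the curvature bound on $V$ is \cite[Proposition A.1]{LZ}.

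\begin{proof}[Proof of Theorem \ref{mainthm}]
Scale so that $K=1$, and first assume (a) or (b$'$). Let $\Lambda_0,a_0$ be given by Lemma \ref{improve}. The flow in Lemma \ref{extend} changes the metric by a factor at most $C_n$. Set
\[
\Lambda_1=C_n\Lambda_0,\qquad a_1=2a_0/\alpha,\qquad\mu=\alpha/a_0,
\]
and let $L,T$ be the corresponding constants of Lemma \ref{improve}. All of these depend only on $n,c$.

Fix $p\in M$ and a large $R_0$. By Lemma \ref{extend} with small $\rho$, there is a solution on $B_{g_0}(p,R_0)\times[0,t_0]$ satisfying \eqref{weak}, for some small $t_0>0$.

Suppose we have a solution satisfying \eqref{weak} on $B_{g_0}(p,R_k)\times[0,t_k]$, with $t_k\le T$. By Lemma \ref{improve} it satisfies \eqref{strong} on $B_{g_0}(p,R_k-L\sqrt{t_k})$. Apply Lemma \ref{extend} to $g(t_k)$ with $\rho^2=t_k/a_0$. This extends the solution to $B_{g_0}(p,R_{k+1})\times[0,t_{k+1}]$, where
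\[
t_{k+1}=(1+\mu)t_k,\qquad R_{k+1}=R_k-(L+2\sqrt{\Lambda_0})\sqrt{t_k}.
\]
On the new time interval $|\Rm|\le a_0/(\alpha t_k)\le a_1/t$, so \eqref{weak} still holds.

We repeat this until $t_k>T$. The times form a geometric sequence, so the total loss of radius is at most $C(n,c)$. Now let $R_0\to\infty$. By \cite{SW}, a subsequence of these solutions converges in $C^\infty_{loc}(M\times[0,T])$ to a solution of \eqref{krf} satisfying \eqref{weak}. This proves (1) and (2) under (a) or (b$'$).

Now assume (b). We have $\hat h\in S(1,c^2,h/c)$ and $H(h/c)\le c$. So, after scaling, (b$'$) holds for the initial metric $\hat h$. Its flow provides a \K metric which is uniformly equivalent to $g_0$ and has bounded curvature, with constants depending only on $n,c$. A multiple of this metric can replace $\hat h$ in (a), and (1) and (2) follow.

Finally let $h$ be K\"ahler, and let $s=\e/K<T'<T_h$. Let $h(t)$, $t\in[0,T']$, be a flow as in the definition of $T_h$. Integrating \eqref{krf} for the two flows gives a bounded smooth function $F$ with
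\[
\omega(s)-(T'-s)\Ric(g(s))+\ddb F=(\omega_0-\omega_h)+\omega_{h(T')}\ge\beta\,\omega(s)
\]
for some $\beta>0$. By \cite[Theorem 2.2]{CLT}, such an inequality implies that the bounded curvature flow from $g(s)$ exists on $[0,T'-s)$. Letting $T'\to T_h$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{rigidity}}

\begin{proof}[Proof of Theorem \ref{rigidity}]
(1) Theorem \ref{mainthm} applies with every $K>0$. Fix $p\in M$. As in the proof of Theorem \ref{interior}, the solution on $[0,\e/K]$ yields a holomorphic map $\psi_K:B(\e'K^{-1/2})\to M$ with
\[
\psi_K(0)=p,\qquad C^{-1}g_E\le\psi_K^*h\le Cg_E .
\]
Here $\e'$ and $C$ do not depend on $K$. As $K\to0$, a subsequence converges to a holomorphic map $\psi:\C^n\to M$ with the same bounds. Since $\psi^*h$ is complete, $\psi$ is a covering map. Since $\psi^*h$ is bounded and has $H\le0$, it is constant by Lemma \ref{liouville}.

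(2) If the K\"ahler-Einstein metric $g$ has bounded curvature, take $h=g$. Conversely, suppose that $\Ric(g)=\lambda g$ and that $g$ is uniformly equivalent to a Hermitian metric $h$ with $H(h)$ bounded above. Apply Theorem \ref{interior}, at each point of $M$ and with a multiple of $h$, to the solution $(1-\lambda t)g$ on a short time interval.
\end{proof}

\end{document}
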